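\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Zc}{\mathcal{Z}}

\title[Decategorified higher actions and gluing]{Short proofs of the decategorification and gluing theorems for higher actions in Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

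\begin{abstract}
We give short proofs of Manion's theorems identifying the decategorified higher actions on bordered strands algebras and describing their behavior when surfaces are glued along intervals. The gluing formula follows from one exact sequence and one fact about contractions in an exterior algebra. Its proof needs neither standard models for the surfaces nor a division into cases, and the isomorphism it produces is canonical.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Manion}, Manion decategorifies the 2-actions of Khovanov's dg monoidal category $\Uc$ \cite{Khovanov} on bordered strands algebras that were constructed in \cite{MR}, and shows that the resulting modules obey a TQFT gluing law. The purpose of this paper is to prove both results, in their full generality, by shorter arguments. Theorem numbers for \cite{Manion} refer to the arXiv version.

All vector spaces and homology groups are over $\F_2$, and we write $R = \F_2[E]/(E^2)$. For a vector space $V$ and $\phi \in V^*$, \emph{contraction} by $\phi$ is the derivation $\iota_\phi$ of $\wedge^* V$ given by
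\[
\iota_\phi(v_1 \wedge \cdots \wedge v_k) = \sum_{i=1}^k \phi(v_i)\, v_1 \wedge \cdots \wedge \widehat{v_i} \wedge \cdots \wedge v_k.
\]
It depends linearly on $\phi$. Contractions square to zero and commute with one another.

A \emph{sutured surface} is a compact oriented surface $F$ whose boundary is cut, at finitely many points, into closed pieces belonging alternately to subsets $S_+$ and $S_-$. Closed components of $F$ are allowed, as are boundary circles lying wholly in $S_+$ or in $S_-$. For an interval component $I$ of $S_+$ and $v \in H_1(F,S_+)$, let $\phi_I(v)$ be the coefficient of $[I]$ in $\partial v \in H_0(S_+)$, and put $\Phi_I = \iota_{\phi_I}$. Letting $E$ act by $\Phi_I$, we get commuting actions of $R$ on $\wedge^* H_1(F,S_+)$, one for each such interval.

If $F$ is represented by an arc diagram $\Zc$, then $I$ also determines a 2-action of $\Uc$ on the strands algebra $\A(\Zc)$.

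\begin{theorem}[{\cite[Theorems 1.1 and 3.5]{Manion}}]\label{thm:IntroDecat}
On Grothendieck groups over $\F_2$, this 2-action induces the $R$-module $\wedge^* H_1(F,S_+)$ with $E = \Phi_I$.
\end{theorem}

The precise statement is Theorem~\ref{thm:Decat}.

\subsection*{The TQFT gluing law}

Let $F$ and $F'$ be arbitrary sutured surfaces. Choose distinct interval components $I_1,\ldots,I_m$ of $S_+$ and $I'_1,\ldots,I'_m$ of $S'_+$. Gluing each $I_j$ to $I'_j$, compatibly with orientations, gives a sutured surface $\overline{F}$ in which $\overline{S}_+$ consists of the unglued components of $S_+ \sqcup S'_+$.

\begin{theorem}[{\cite[Theorems 1.3 and 4.2]{Manion}}]\label{thm:IntroGluing}
There is an isomorphism
\[
\wedge^* H_1(F,S_+) \otimes_{R^{\otimes m}} \wedge^* H_1(F',S'_+) \;\cong\; \wedge^* H_1(\overline{F},\overline{S}_+)
\]
that commutes with $\Phi_I$ for every interval component $I$ of $\overline{S}_+$.
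\end{theorem}

This theorem has the longer proof in \cite{Manion}, and it is where most of our simplification lies. The original argument glues one pair of intervals at a time, puts the surface in a standard form, chooses adapted arcs and circles, and compares bases and actions in five cases. We observe instead that both sides are determined by the functionals $\psi_j = \phi_{I_j} + \phi_{I'_j}$. The tensor product is the quotient of an exterior algebra by the images of the $\iota_{\psi_j}$. The space $H_1(\overline{F},\overline{S}_+)$ is the common kernel of the $\psi_j$. A product of contractions identifies that quotient with the exterior algebra of that kernel.

The resulting isomorphism involves no choices. It therefore supplies the canonical pairing asked for under ``Future directions'' in \cite{Manion}.

\subsection*{The open pair of pants}

Suppose that $\overline{F}$ is obtained by attaching $F'$ and $F''$, each along one interval, to the two inputs of an open pair of pants. Let $R$ act for $\overline{F}$ through the output interval.

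\begin{corollary}[{\cite[Corollary 1.4]{Manion}}]\label{cor:IntroTensor}
As $R$-modules,
\[
\wedge^* H_1(\overline{F},\overline{S}_+) \cong \wedge^* H_1(F',S'_+) \otimes \wedge^* H_1(F'',S''_+),
\]
where $E$ acts on the right side by $E \otimes 1 + 1 \otimes E$.
\end{corollary}

\subsection*{Relationship to earlier work}

The closest precedent for our gluing argument is Fink's exterior-algebra construction \cite{Fink} of the sutured TQFT of Honda--Kazez--Mati\'c \cite{HKM}. Fink defines gluing maps using the exact sequence of a triple and an interior product (see \cite[Definition 3.8]{Fink} and the discussion before it), and the map in Section~\ref{sec:Gluing} is of the same kind. What we add is the observation that its kernel consists exactly of the relations defining the tensor product in Theorem~\ref{thm:IntroGluing}, so that this one map proves the theorem.

For Theorem~\ref{thm:IntroDecat} the gain is more modest. Ordering pictures by the endpoint of the distinguished strand is the idea of \cite[Proposition 3.2]{Manion}, where the result is also traced to \cite[Section 8.1.4]{MR}. We read off the subquotients by erasing that strand, which removes the need to factor pictures. We also compute the Grothendieck group directly for every arc diagram, where \cite{Manion} appeals to a generalization of Petkova's theorem \cite{Petkova}. The method for this step, passage to the ring of idempotents, is standard; compare \cite{Petkova,HLW}.

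Manion has since proved a gluing theorem with signs and gradings \cite{ManionSigns}, and one for larger state spaces that allows gluing along circles \cite{ManionEF}. Shende and Zhou \cite{SZ} obtain a gluing theorem for Fukaya categories of symmetric products from sectorial descent, with a parallel statement for homology. We neither use nor reprove these results. Beyond the definitions of the objects involved, our proofs need only linear algebra and elementary properties of homology and mapping cones.

\subsection*{Organization}

Section~\ref{sec:Strands} recalls the definitions and computes the Grothendieck groups. Theorem~\ref{thm:IntroDecat} is proved in Section~\ref{sec:Actions}, Theorem~\ref{thm:IntroGluing} in Section~\ref{sec:Gluing}, and Corollary~\ref{cor:IntroTensor} in Section~\ref{sec:Tensor}. The last two sections are independent of Sections~\ref{sec:Strands} and~\ref{sec:Actions}.

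\section{Strands algebras and their decategorification}\label{sec:Strands}

\subsection{Arc diagrams and strands algebras}

We use the definitions of \cite{Zarev} as extended in \cite{MR,Manion}. An \emph{arc diagram} $\Zc$ consists of a compact oriented 1-manifold $\mathbf{Z}$, a finite set $\mathbf{a}$ of interior points, and a partition $B$ of $\mathbf{a}$ into pairs. Write $b(Q) \in B$ for the pair containing $Q \in \mathbf{a}$.

The surface $F$ represented by $\Zc$ is $\mathbf{Z} \times [0,1]$ with an oriented 1-handle attached at $b \times \{1\}$ for each $b \in B$, and $S_+ = \mathbf{Z} \times \{0\}$. Extend the core of this handle by $b \times [0,1]$ to an arc $\gamma_b$ with boundary $b \times \{0\}$. Since $F$ deformation retracts onto $S_+ \cup \bigcup_b \gamma_b$, the $\gamma_b$ form a basis of $H_1(F,S_+)$. Hence the elements
\[
\gamma_X = \bigwedge_{b \in X} \gamma_b \qquad (X \subset B)
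\]
form a basis of $\wedge^* H_1(F,S_+)$.

The differential algebra $\A = \A(\Zc)$ has a basis of \emph{pictures}. A picture is a set of strands in $[0,1] \times \mathbf{Z}$ running from $\{0\} \times \mathbf{a}$ to $\{1\} \times \mathbf{a}$, taken up to homotopy rel endpoints and drawn with minimal crossings. Each strand is either \emph{solid} and travels a positive distance along the orientation of $\mathbf{Z}$, or \emph{dotted} and horizontal. On each of the two edges, a pair $b \in B$ carries no endpoint, or a single solid endpoint, or a dotted endpoint at both of its points. In the last two cases $b$ is \emph{occupied} on that edge.

The product is concatenation. It vanishes unless the occupied pairs agree along the common edge and every solid strand there meets another strand. The differential is the sum of the resolutions of single crossings. In both operations, a dotted strand that is joined to a solid one becomes solid and its partner is deleted, and a term containing a double crossing (a bigon between two strands) is zero.

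For $X \subset B$, let $1_X$ be the picture without solid strands that occupies $X$. These are closed orthogonal idempotents with sum $1$. We have $\A = \bigoplus_k \A(\Zc,k)$, where the pictures in $\A(\Zc,k)$ occupy $k$ pairs on each edge.

\subsection{The higher actions}

The dg monoidal category $\Uc$ is generated by an object $e$ and a degree $-1$ endomorphism $\tau$ of $e \otimes e$, subject to $\tau^2 = 0$ and the braid relation, with $d\tau = \id$.

Let $I$ be an interval component of $\mathbf{Z} = S_+$, with initial endpoint $p$. The differential $\A$-bimodule $\Ec$ is defined by the same rules as $\A$, except that each picture has one additional solid strand, running from $(1/2,p)$ to a point of $\{1\} \times \mathbf{a}$. We call this strand \emph{special} and the others \emph{ordinary}. The 2-action associated to $I$ \cite[Proposition 8.1.3]{MR} is a differential monoidal functor from $\Uc$ to $\A$-bimodules. All we need to know about it is that it sends $e$ to $\Ec$.

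\subsection{Grothendieck groups}

\begin{definition}
Put $P_X = \A 1_X$. Let $\overline{\A}$ be the smallest full subcategory of left differential $\A$-modules that contains $0$ and the $P_X$ and is closed under isomorphisms and cones. The vector space $K_0^{\F_2}(\A)$ is generated by the homotopy equivalence classes of objects of $\overline{\A}$, with a relation $[\Cone(f)] = [N] + [N']$ for each closed map $f \colon N \to N'$.
\end{definition}

For $\Uc$ one starts from the representable modules and also allows degree shifts. The identity of $e^{\otimes n}$ is a boundary for $n \geq 2$, so these objects have class zero. The objects $e^{\otimes 0}$ and $e$ have only scalar endomorphisms, and there are no nonzero maps between different powers of $e$. This gives $K_0^{\F_2}(\Uc) = R$ with $E = [e]$, as in \cite{Khovanov}.

\begin{lemma}\label{lem:K0}
The classes $[P_X]$ form a basis of $K_0^{\F_2}(\A)$.
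\end{lemma}

\begin{proof}
They span by definition. The total distance traveled by the strands of a picture is additive in nonzero products and is preserved by $d$. So the pictures with a solid strand span a differential ideal, and the quotient is $\prod_X \F_2 1_X$. Regard each factor $L_X = \F_2 1_X$ as a right $\A$-module. For $N \in \overline{\A}$, the number
\[
\dim (L_X \otimes_{\A} N) \equiv \dim H(L_X \otimes_{\A} N) \pmod 2
\]
is additive on cones by the first expression and homotopy invariant by the second. It therefore defines a functional on $K_0^{\F_2}(\A)$, whose value on $[P_Y]$ is $\delta_{X,Y}$.
\end{proof}

As in \cite{Manion}, we identify $K_0^{\F_2}(\A)$ with $\wedge^* H_1(F,S_+)$ by $[P_X] \mapsto \gamma_X$. The summand $K_0^{\F_2}(\A(\Zc,k))$ corresponds to $\wedge^k H_1(F,S_+)$.

\section{The action on exterior powers}\label{sec:Actions}

Fix $X \subset B$, and let $Q_1,\ldots,Q_n$ be the points $Q \in I \cap \mathbf{a}$ with $b(Q) \in X$, listed in order along $I$. Put $X_j = X \setminus \{b(Q_j)\}$. Let $N_j \subset \Ec 1_X$ be the span of the pictures whose special strand ends at one of $Q_1,\ldots,Q_j$. Thus $N_0 = 0$ and $N_n = \Ec 1_X$.

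\begin{lemma}\label{lem:Erase}
Each $N_j$ is a differential submodule, and erasing the special strand gives an isomorphism of differential modules $N_j/N_{j-1} \cong P_{X_j}$.
\end{lemma}

\begin{proof}
The special strand of a picture in $N_j/N_{j-1}$ occupies $b(Q_j)$ on the right and nothing on the left, so erasing it is a bijection on bases.

Draw the ordinary strands so that they are horizontal over $[1/2,1]$. The special strand then crosses each strand ending on $I$ before $Q_j$ once, and crosses nothing else. Resolving one of these crossings moves its endpoint to some $Q_i$ with $i<j$, so such terms lie in $N_{j-1}$. All other resolutions, and all left multiplications, take place to the left of the special strand. They cannot move its endpoint or create a double crossing with it, so they commute with erasing it.
\end{proof}

\begin{theorem}\label{thm:Decat}
The functor $\Ec \otimes_{\A} -$ preserves $\overline{\A}$. The map it induces on $K_0^{\F_2}(\A) = \wedge^* H_1(F,S_+)$ is $\Phi_I$. In particular, it restricts to $\Phi_I \colon \wedge^k H_1(F,S_+) \to \wedge^{k-1} H_1(F,S_+)$ on $K_0^{\F_2}(\A(\Zc,k))$.
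\end{theorem}

\begin{proof}
Forgetting differentials, $P_{X_j}$ is projective, so the extension in Lemma~\ref{lem:Erase} splits. This says that $N_j$ is the cone of a closed map $P_{X_j} \to N_{j-1}$. Hence $\Ec \otimes_{\A} P_X = N_n$ lies in $\overline{\A}$, and its class is
\[
\sum_{j=1}^n \gamma_{X_j} = \sum_{b \in X} |b \cap I| \, \gamma_{X \setminus \{b\}} = \Phi_I(\gamma_X),
\]
because $\phi_I(\gamma_b) = |b \cap I|$ modulo $2$. Since $\Ec \otimes_{\A} -$ respects cones and homotopies, the theorem follows.
\end{proof}

\section{Gluing along intervals}\label{sec:Gluing}

The proof of Theorem~\ref{thm:IntroGluing} consists of an algebraic lemma and a topological one.

\begin{lemma}\label{lem:Algebra}
Let $V$ be a finite-dimensional vector space, let $W \subset V^*$ be spanned by $\psi_1,\ldots,\psi_m$, and let $K = \bigcap_j \ker \psi_j$. For a basis $w_1,\ldots,w_r$ of $W$, put $\Pi_W = \iota_{w_1} \cdots \iota_{w_r}$ (the identity if $r = 0$). Then $\Pi_W$ is independent of the basis and induces an isomorphism
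\[
\wedge^* V \Big/ \sum_j \im \iota_{\psi_j} \;\xrightarrow{\ \cong\ }\; \wedge^* K.
\]
For every $\phi \in V^*$, this isomorphism carries $\iota_\phi$ to $\iota_{\phi|_K}$.
\end{lemma}

\begin{proof}
Choose $v_1,\ldots,v_r \in V$ with $w_i(v_l) = \delta_{il}$, and write $v_T = \bigwedge_{i \in T} v_i$. Then $V = \langle v_1,\ldots,v_r \rangle \oplus K$, so
\[
\wedge^* V = \bigoplus_{T \subset \{1,\ldots,r\}} v_T \wedge (\wedge^* K).
\]
On the summand indexed by $T$, the map $\iota_{w_i}$ deletes $v_i$ if $i \in T$ and is zero otherwise. Thus $\sum_j \im \iota_{\psi_j} = \sum_i \im \iota_{w_i}$ is the sum of the summands with $T \neq \{1,\ldots,r\}$. The map $\Pi_W$ kills these summands and takes the remaining one isomorphically onto $\wedge^* K$.

The last assertion holds because contractions commute. Finally, $\Pi_W$ is multilinear and alternating in the $w_i$. A change of basis multiplies it by a nonzero determinant, which over $\F_2$ is $1$.
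\end{proof}

We allow self-gluing in the next lemma. Let $F$ be any sutured surface, and let $I_1,I'_1,\ldots,I_m,I'_m$ be distinct interval components of $S_+$. Let $q \colon F \to \overline{F}$ be the quotient map that glues each $I_j$ to $I'_j$, and put $\psi_j = \phi_{I_j} + \phi_{I'_j}$.

\begin{lemma}\label{lem:Topology}
There is a canonical identification
\[
H_1(\overline{F},\overline{S}_+) = \bigcap_j \ker \psi_j \subset H_1(F,S_+).
\]
For each interval $I$ of $\overline{S}_+$, the functional $\phi_I$ of $\overline{F}$ is the restriction of the functional $\phi_I$ of $F$.
\end{lemma}

\begin{proof}
Let $J$ be the union of the $m$ disjoint arcs $J_j = q(I_j) = q(I'_j)$. The map of CW pairs $q \colon (F,S_+) \to (\overline{F}, \overline{S}_+ \sqcup J)$ is a homeomorphism after collapsing the subspaces, so it is an isomorphism on homology. Since $H_1(J) = 0$, the exact sequence of the triple $(\overline{F}, \overline{S}_+ \sqcup J, \overline{S}_+)$ becomes
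\[
0 \longrightarrow H_1(\overline{F},\overline{S}_+) \longrightarrow H_1(F,S_+) \longrightarrow H_0(J).
\]
The last map sends $v$ to the part of $q_* \partial v$ supported on $J$, which is $\sum_j \psi_j(v) [J_j]$. The statement about $\phi_I$ follows from naturality of $\partial$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IntroGluing}]
Let $V = H_1(F \sqcup F', S_+ \sqcup S'_+)$, so that
\[
\wedge^* V = \wedge^* H_1(F,S_+) \otimes \wedge^* H_1(F',S'_+).
\]
By definition, the tensor product over $R^{\otimes m}$ is the quotient of this space by the images of the operators $\Phi_{I_j} \otimes 1 + 1 \otimes \Phi_{I'_j} = \iota_{\psi_j}$. Lemma~\ref{lem:Algebra} identifies the quotient with $\wedge^* K$, where $K = \bigcap_j \ker \psi_j$. Lemma~\ref{lem:Topology}, applied to $F \sqcup F'$, identifies $K$ with $H_1(\overline{F},\overline{S}_+)$. Both identifications respect the remaining operators $\Phi_I$.
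\end{proof}

\begin{remark}
The isomorphism is $\omega \otimes \omega' \mapsto \Pi_W(\omega \wedge \omega')$, where $W$ is the span of the $\psi_j$, and it depends only on the gluing. The two lemmas also give the self-gluing formula \cite[Lemma 4.1]{Manion}. Indeed, for $m=1$ and any sutured surface $F$,
\[
\wedge^* H_1(F,S_+) \otimes_{R \otimes R} R = \wedge^* H_1(F,S_+) / \im \iota_{\psi_1} \cong \wedge^* H_1(\overline{F},\overline{S}_+),
\]
compatibly with the remaining actions.
\end{remark}

A morphism in the open sector of the open-closed cobordism category \cite{LP} is a sutured surface whose $S_+$ consists of intervals, divided into inputs and outputs. Composition is the gluing considered above.

\begin{corollary}[{\cite[Corollary 4.3]{Manion}}]
Assigning $R^{\otimes m}$ to a union of $m$ intervals and $\wedge^* H_1(F,S_+)$ to a cobordism $F$ defines a functor from the open sector to the category of $\F_2$-algebras and isomorphism classes of bimodules.
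\end{corollary}

\begin{proof}
Theorem~\ref{thm:IntroGluing} takes care of composition. The identity cobordism is a union of $m$ squares. Its relative homology has a basis $\gamma_1,\ldots,\gamma_m$, and both ends of the $j$th square give the dual basis functional $\gamma_j^*$. The left and right actions of $R^{\otimes m}$ therefore agree, and the exterior algebra is free of rank one on $\gamma_1 \wedge \cdots \wedge \gamma_m$. This is the identity bimodule.
\end{proof}

\section{Tensor products}\label{sec:Tensor}

\begin{proof}[Proof of Corollary~\ref{cor:IntroTensor}]
The open pair of pants $\Pc$ is a disk whose $S_+$ consists of two inputs $I_1,I_2$ and an output $I_3$. The boundary map identifies $H_1(\Pc,S_+)$ with the triples in $H_0(S_+) = \F_2^3$ that sum to zero. Thus $\phi_{I_1},\phi_{I_2}$ form a basis of its dual, and $\phi_{I_3} = \phi_{I_1} + \phi_{I_2}$. It follows that the inputs make $\wedge^* H_1(\Pc,S_+)$ a free $(R \otimes R)$-module of rank one, on which $\Phi_{I_3}$ is multiplication by $E \otimes 1 + 1 \otimes E$. Now apply Theorem~\ref{thm:IntroGluing} to $\Pc$ and $F' \sqcup F''$.
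\end{proof}

\end{document}
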